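\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\GK{{\rm GK}\,}
\def\Tdeg{{\rm Tdeg}\,}
\def\Ld{{\rm Ld}\,}
\def\ord{{\rm ord}}
\def\Z{\mathbb{Z}}
\def\CO{{\cal O}}
\def\CP{{\cal P}}
\def\ra{\rightarrow}


\begin{document}

\title{The Gelfand--Kirillov transcendence degree of elliptic skew
fields and the monotonicity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $K$ be a field of characteristic zero. The {\em monotonicity
problem} for the Gelfand--Kirillov transcendence degree is solved in
the negative: {\em there are finitely generated division $K$-algebras
$L\subset Q$ with $\Tdeg L=7$ and $\Tdeg Q=6$}. This comes from an
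exact formula. Any $r$ independent points of an elliptic curve without
complex multiplication determine a chain of division algebras
$Q_1\subset\cdots\subset Q_r$, and we prove that
$\Tdeg Q_g=r+g(r-g+1)$. Zhang's {\em lower} transcendence degree of
$Q_g$ is at most $r+g$, so {\em the two transcendence degrees are
different invariants}. The proof iterates a growth count similar to the one by which
Bavula bounded the degree of the inverse of an automorphism of a Weyl
algebra, and combines it with the Mordell--Lang theorem.

{\em Mathematics subject classification 2020: 16P90, 16K40, 16S35,
14K12.}
\end{abstract}


\section{Introduction}

We begin with {\bf notation}. The base field $K$ has characteristic
zero, and $\dim$ means dimension over $K$. The Gelfand--Kirillov
dimension of an algebra $A$ is $\GK A$, the subalgebra generated by a
subspace $V$ is $K[V]$, and $VW$ is the span of the products of
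elements of $V$ and $W$. Intervals $[a,b]$ consist of integers. The
{\em Gelfand--Kirillov transcendence degree} of a division algebra $Q$
is
$$ \Tdeg Q:=\sup_V\;\inf_{0\neq b\in Q}\;\GK K[bV], $$
where $V$ runs through the finite dimensional subspaces of $Q$
containing $1$.

{\bf Can a division subalgebra have a larger transcendence degree?}
Gelfand and Kirillov \cite{GK} introduced $\Tdeg$ in 1966 in order to
distinguish the quotient division rings of the Weyl algebras. For a
field it is the usual transcendence degree, and it has been computed
for many other division algebras \cite{BK,Lor,Z1}. Its most basic
formal properties, however, remained undecided, see \cite{Z1,Z2,YZ}.
The first of them is {\bf the monotonicity problem}: {\em if
$L\subseteq Q$ are division algebras, is $\Tdeg L\leq\Tdeg Q$?}

To get around such difficulties, Zhang introduced the {\em lower
transcendence degree} $\Ld$ (the definition is recalled in Section
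\ref{LD}).

\begin{theorem}\label{Zhang}
\cite{Z2}. If $L\subseteq Q$ are division algebras, then
$\Ld L\leq\Ld Q\leq\Tdeg Q$.
\end{theorem}

So monotonicity holds whenever $\Ld L=\Tdeg L$. Zhang verified this
equality for the standard classes of examples and left it open in
general. We show that both the equality and monotonicity fail.

{\bf The elliptic skew fields}. Let $E$ be an elliptic curve over $K$
whose endomorphism ring over $\overline K$ is $\Z$, and let
$a_1,\ldots,a_r\in E(K)$ be linearly independent over $\Z$. For
$1\leq g\leq r$, the group $G:=\Z^r$ acts on $E^g$ by translations, via
$$ \theta:G\ra E^g,\qquad
 p=(p_1,\ldots,p_r)\mapsto\sum_{i=1}^r p_i\,(a_i,\,ia_i,\ldots,\,i^{g-1}a_i). $$
Let $Q_g$ be the quotient division ring of the skew group ring of $G$
over the function field $K(E^g)$. Dropping the last coordinate is a
$G$-equivariant map $E^{g+1}\ra E^g$, so
$$ Q_1\subset Q_2\subset\cdots\subset Q_r. $$
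Each $Q_g$ is finitely generated as a division algebra.

\begin{theorem}\label{main}
$\Tdeg Q_g=r+g(r-g+1)$ for $g=1,\ldots,r$.
\end{theorem}

Thus, along the chain, $\Tdeg$ rises from $2r$ to more than $r^2/4$ and
then {\em falls back} to $2r$. The case $r=3$ occurs over every field
of characteristic zero, and gives the values $6,7,6$ (Corollary
\ref{notmon}). On the other hand, $\Ld Q_g\leq r+g$ (Theorem
\ref{lower}), so $\Ld Q_g<\Tdeg Q_g$ for all $g<r$. Our extensions are
infinite dimensional, and we do not decide whether $\Tdeg$ is preserved
by finite extensions.

{\bf Counting on a hypersurface}. In \cite[Theorem 3.3]{Bav}, Bavula
bounds the degree of the inverse of an automorphism of a Weyl algebra
as follows. He finds, inside a module of known growth, $d$ copies
$\Lambda,\Lambda x,\ldots,\Lambda x^{d-1}$ of the algebra $\Lambda$ of
a coordinate hypersurface. The copies are independent because their
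degrees in $x$ differ. Hence the growth of the module is at least $d$
times that of $\Lambda$, and this bounds $d$. We use a similar count in
the opposite direction, with orders of poles in place of degrees
(Lemma \ref{count}). We show that every choice of $b$ creates many
polar hypersurfaces, and we repeat the count on each of them until
points are reached. That the hypersurfaces are numerous follows from
the Mordell--Lang theorem.

The closest earlier work concerns the group $\Z$. The growth of graded
subalgebras of $F[t^{\pm1};\sigma]$ was studied by Artin and Stafford
\cite{AS} when $F$ is the function field of a curve, and by Rogalski
\cite{Rog} when it is that of a surface. Our upper bound is modelled on
twisted homogeneous coordinate rings \cite{AV,Chan}. Passing to leading
terms in order to control $b$ (Lemma \ref{lead}) is a standard device,
see \cite{GK,Z1}.


\section{The Elliptic Skew Fields and the Upper Bound}

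The aim of this section is the easier inequality of Theorem \ref{main}
(Proposition \ref{upper}).

Fix $g$, and put $X:=E^g$ and $F:=K(X)$. For $\varphi\in F$ and
$p\in G$, let $\varphi^p(x):=\varphi(x+\theta(p))$. The skew group ring
$$ R:=\bigoplus_{p\in G}Ft^p,\qquad t^pt^q=t^{p+q},\qquad
 t^p\varphi=\varphi^pt^p, $$
is an iterated skew Laurent extension of $F$. So it is a Noetherian
domain, and $Q_g$ is its quotient ring.

A polynomial $c=\sum_{j<g}c_jT^j\in\Z[T]$ defines the homomorphism
$$ \pi_c:X\ra E,\qquad (x_0,\ldots,x_{g-1})\mapsto\sum_j c_jx_j. $$
Every homomorphism $X\ra E$ over $\overline K$ has this form, and
\begin{equation}\label{pic}
\pi_c\theta(p)=\sum_{i=1}^r p_i\,c(i)\,a_i .
\end{equation}
For $j=1,\ldots,g$, let $\pi_j$ be the homomorphism defined by
$\prod_{i\in[1,g],\,i\neq j}(T-i)$. These $g$ polynomials are linearly
independent, so $(\pi_1,\ldots,\pi_g):X\ra E^g$ is an isogeny.
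Therefore the divisor
$$ \Theta:=\pi_1^*(0)+\cdots+\pi_g^*(0) $$
is ample. For a divisor $D$ on $X$, let
$H^0(D):=\{\varphi\in F^*\,|\,{\rm div}\,\varphi+D\geq0\}\cup\{0\}$. If
$D$ is ample, then by \cite[\S16]{Mum}
\begin{equation}\label{RR}
\dim H^0(D)=(D^g)/g! .
\end{equation}

\begin{proposition}\label{upper}
$\Tdeg Q_g\leq r+g(r-g+1)$.
\end{proposition}

{\it Proof}. Let $V\subset Q_g$ be a finite dimensional subspace. We
multiply it on the left by three elements. A common denominator moves
it into $R$. A suitable $t^\gamma$ then makes all coordinates of all
exponents positive. Finally, since $X\setminus\Theta$ is affine, a
suitable element of $F^*$ makes all coefficients regular outside
$\Theta$. This gives $b\neq0$ and $m\geq1$ such that
$$ bV\subseteq\bigoplus_{e\in[1,m]^r}H^0(m\Theta)\,t^e . $$
The space $(K+bV)^n$ lies in the span of the products
$$ \varphi_0^{\,q_0}\varphi_1^{\,q_1}\cdots\varphi_{l-1}^{\,q_{l-1}}\,t^{q_l},
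 \qquad l\leq n,\quad\varphi_u\in H^0(m\Theta), $$
where the sequence $0=q_0,q_1,\ldots,q_l$ lies in $[0,mn]^r$ and is
strictly increasing in each coordinate.

By (\ref{pic}), the set $S_j:=-\pi_j\theta([0,mn]^r)$ consists of
exactly $(mn+1)^{r-g+1}$ points. We regard it as a reduced divisor on
$E$. The points $-\pi_j\theta(q_u)$ are distinct, because the $q_u$ have
distinct $j$'th coordinates. Hence
$$ (K+bV)^n\subseteq\bigoplus_{p\in[0,mn]^r}H^0(D_n)\,t^p,\qquad
 D_n:=m\sum_{j=1}^g\pi_j^*(S_j). $$
The divisor $D_n$ is numerically equivalent to
$m(mn+1)^{r-g+1}\Theta$. By (\ref{RR}),
$\dim(K+bV)^n=O(n^{r+g(r-g+1)})$. $\Box$

\medskip

For the lower bound, all elements $b$ have to be considered. The next
lemma reduces them to {\em monomials}, that is, to elements
$\varphi t^p$ with $\varphi\in F^*$.

\begin{lemma}\label{lead}
Let $V$ be spanned by finitely many monomials and let
$0\neq b\in Q_g$. Then there is a monomial $b'$ such that
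$\GK K[bV]\geq\GK K[b'V]$.
\end{lemma}

{\it Proof}. Order $G$ lexicographically. Taking the leading term is a
multiplicative map from $R\setminus\{0\}$ to the group of monomials.
Since $R$ is an Ore domain, it extends to a homomorphism $\lambda$ on
$Q_g^*$.

If $\lambda(y_1),\ldots,\lambda(y_s)$ are linearly independent over
$K$, then so are $y_1,\ldots,y_s$. Indeed, after clearing a common left
denominator we may assume that $y_i\in R$. Then the top degree part of a
nontrivial relation among the $y_i$ is a nontrivial relation among
their leading terms.

Put $b':=\lambda(b)$. For monomials $v_i\in V$ we have
$\lambda(bv_1\cdots bv_l)=b'v_1\cdots b'v_l$. Hence
$\dim(K+bV)^n\geq\dim(K+b'V)^n$ for all $n$. $\Box$


\section{Counting on Hypersurfaces}\label{HYP}

Here we prepare two tools, Lemma \ref{count} and Corollary
\ref{cosets}. {\em In Sections \ref{HYP} and \ref{WORDS}, the field $K$
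is algebraically closed}.

A {\em subvariety} is a nonempty irreducible closed subset. For a
subvariety $Z\subseteq X$ of dimension $e$, let $\CO_Z\subseteq F$ be
the local ring of $X$ along $Z$, and let $\deg Z:=(\Theta^e\cdot Z)$.
Elements of $\CO_Z$ can be restricted to $Z$.

Suppose that $e>0$. By a {\em prime of} $Z$ we mean a prime divisor $P$
on the normalization of $Z$. Its image $\overline P\subset Z$ is a
subvariety of dimension $e-1$. The degree $\deg P$, taken with respect
to the pull-back of $\Theta$, is a positive integer, and
$\deg\overline P\leq\deg P$. If $\varphi$ is a unit of $\CO_Z$, then
$\ord_P\,\varphi$ denotes the order of $\varphi|_Z$ along $P$. We have
\begin{equation}\label{degzero}
\sum_P\ord_P(\varphi)\deg P=0 ,
\end{equation}
and $\ord_P\,\varphi<0$ for some $P$ unless $\varphi|_Z$ is constant.

\begin{lemma}\label{count}
Let $W,B\subset\CO_Z$ be finite dimensional subspaces. Let
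$w_1,\ldots,w_s\in W$ be units of $\CO_Z$, and let $P_1,\ldots,P_s$ be
primes of $Z$ such that
\begin{equation}\label{triang}
\ord_{P_j}\,w_j<\ord_{P_j}\,w_i\quad\mbox{ for all } i<j .
\end{equation}
Put $J:=\{j\,|\,B\subset\CO_{\overline P_j}\}$. Then
$$ \dim\,(WB)|_Z\;\geq\;\sum_{j\in J}\dim B|_{\overline P_j}. $$
\end{lemma}

{\it Proof}. The spaces $M_j:=(w_1B+\cdots+w_jB)|_Z$ form an ascending
chain in $(WB)|_Z$, starting with $M_0=0$. Let $j\in J$. By
(\ref{triang}), the linear map $y\mapsto(y/w_j)|_{P_j}$ is defined on
$M_j$ and vanishes on $M_{j-1}$. Its image is
$B|_{P_j}\simeq B|_{\overline P_j}$. So
$\dim M_j/M_{j-1}\geq\dim B|_{\overline P_j}$. $\Box$

\medskip

{\it Remark}. The count in \cite{Bav} corresponds to $w_j=x^{j-1}$, with
every $P_j$ equal to the divisor $x=\infty$.

\medskip

We need Faltings' theorem \cite{Fal} in a form which is uniform under
translations. For the uniformity see \cite{Sca}, or the stronger
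result \cite[Theorem 1.1]{GGK}.

\begin{theorem}\label{ML}
{\rm (Mordell--Lang)} Let $A$ be an abelian variety over an
algebraically closed field of characteristic zero, $\Gamma$ a finitely
generated subgroup of $A$, and $Y$ a closed subset of $A$. Then there
is an integer $C_0\geq1$ with the following property. For each
$x\in A$, the set $(Y-x)\cap\Gamma$ is covered by at most $C_0$
translates of abelian subvarieties, each translate being contained in
$Y-x$.
\end{theorem}

\begin{corollary}\label{cosets}
Let $Y\neq X$ be a closed subset of $X$. There is an integer
$C_0\geq1$ such that, for every subvariety $Z\subseteq X$, the set
$$ T(Z):=\{p\in G\,|\,Z+\theta(p)\subseteq Y\} $$
is covered by at most $C_0$ cosets of coordinate subgroups
$\Z^I\subset\Z^r$ with $|I|=g-1$.
\end{corollary}

{\it Proof}. Choose $x\in Z$. Then
$\theta(T(Z))\subseteq(Y-x)\cap\theta(G)$. By Theorem \ref{ML}, the set
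$T(Z)$ is covered by at most $C_0$ cosets of subgroups
$\theta^{-1}(B)$, where $B\neq X$ is an abelian subvariety. The
quotient $X/B$ is isogenous to a positive power of $E$, so
$B\subseteq\ker\pi_c$ for some $c\neq0$ of degree less than $g$. By
(\ref{pic}), every $p\in\theta^{-1}(B)$ satisfies $p_ic(i)=0$ for all
$i$. It remains to note that $c$ has at most $g-1$ roots. $\Box$


\section{The Growth of Algebras Generated by Monomials}\label{WORDS}

This section contains the main estimate, Theorem \ref{growth}.

Fix a function $f\in F^*$ and a vector $\gamma\in G$ with positive
coordinates. For $i=1,\ldots,g$, fix a nonconstant function $h_i\in F$
which depends only on the $i$'th coordinate of $E^g$. Let $U$ be the
span of the monomials
\begin{equation}\label{U}
f\eta\,t^{\gamma+\varepsilon},\qquad\eta\in\{1,h_1,\ldots,h_g\},\quad
\varepsilon\in\{0,1\}^r .
\end{equation}

{\bf The constants}. Let $Y$ be the union of the supports of the
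divisors of $f,h_1,\ldots,h_g$. Let $C_0$ and $T(Z)$ be as in Corollary
\ref{cosets}. If $p\notin T(Z)$, then $f^p$ and all $h_i^p$ are units
of $\CO_Z$. Note also that
\begin{equation}\label{TT}
Z'\subseteq Z\;\;\Longrightarrow\;\;T(Z)\subseteq T(Z').
\end{equation}

There is an integer $C_1\geq1$ such that
\begin{equation}\label{C1}
\sum_P|\ord_P\,\varphi^p|\,\deg P\leq C_1\deg Z
\end{equation}
for all $Z$ of positive dimension, all $\varphi\in\{f,h_1,\ldots,h_g\}$
and all $p\notin T(Z)$, where $P$ runs through the primes of $Z$. To
see this, choose $m$ such that $m\Theta-D$ is ample whenever $D$ is the
divisor of zeros or of poles of one of these functions $\varphi$.
Translates of $D$ are numerically equivalent to $D$. So a translate not
containing $Z$ pulls back to an effective divisor of degree at most
$m\deg Z$ on the normalization of $Z$. Thus $C_1=2m$ will do.

Put $d:=C_1^g\deg X$ and $\kappa:=C_1d$. For an integer $n\geq1$, let
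$$ N:=6\kappa n,\qquad\omega:=N\gamma+(n,\ldots,n),\qquad
 \Omega:=\prod_{i=1}^r[0,\omega_i-1]\subset G. $$
Below, $c_1,c_2,c_3$ are positive constants which depend only on the
data fixed above, and not on $n$ or $Z$.

{\bf Paths and words}. A {\em path} is a sequence
$0=q_0,q_1,\ldots,q_N=\omega$ in $G$ with
$$ q_{u+1}-q_u=\gamma+\varepsilon_u,\qquad\varepsilon_u\in\{0,1\}^r . $$
The points $q_0,\ldots,q_{N-1}$ lie in $\Omega$. A {\em word} along
this path is a function
$$ w=\prod_{u=0}^{N-1}(f\eta_u)^{q_u},\qquad
 \eta_u\in\{1,h_1,\ldots,h_g\}. $$
Let $W\subset F$ be the span of all words along all paths. Multiplying
out $N$ of the monomials (\ref{U}) shows that
\begin{equation}\label{WU}
Wt^\omega\subseteq U^N .
\end{equation}
If $T(Z)\cap\Omega=\emptyset$, then every word is a unit of $\CO_Z$.
The next lemma says that, whatever $f$ is, it cannot cancel the poles
of the words on $Z$.

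\begin{lemma}\label{poles}
Let $Z$ be a subvariety of positive dimension with $\deg Z\leq d$ and
$T(Z)\cap\Omega=\emptyset$. Let $\CP$ be the set of primes of $Z$ along
which at least one word has a pole. Then $|\CP|\geq c_1n^{r-g+1}$, and
$\deg P\leq C_1\deg Z$ for all $P\in\CP$.
\end{lemma}

{\it Proof}. The bound on $\deg P$ follows from (\ref{C1}).

Choose $i$ such that the $i$'th projection $Z\ra E$ is nonconstant, and
put $h:=h_i$. For $p\in\Omega$ and a prime $P$ of $Z$, let
$$ \delta(p,P):=-\ord_P\,f^p+\max\{0,\,-\ord_P\,h^p\}. $$
The function $h^p|_Z$ is nonconstant. So, by (\ref{degzero}) and
(\ref{C1}),
\begin{equation}\label{delta}
\sum_P\delta(p,P)\deg P\geq1,\qquad
\sum_P|\delta(p,P)|\deg P\leq2\kappa .
\end{equation}
Moreover, $\delta(p,P)=0$ unless $p\in T(\overline P)$. Put
$$ S:=\Omega\cap\bigcup_{P\in\CP}T(\overline P). $$

We first show that every path meets $S$ often. Fix a path and a prime
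$P$. Take $\eta_u=h$ if $h^{q_u}$ has a pole along $P$, and $\eta_u=1$
otherwise. The resulting word $w$ satisfies
$-\ord_P\,w=\sum_{u<N}\delta(q_u,P)$. Hence this sum is $\leq0$ for
$P\notin\CP$. By (\ref{delta}),
$$ N\;\leq\;\sum_{u<N}\sum_P\delta(q_u,P)\deg P
 \;\leq\;\sum_{u<N}\sum_{P\in\CP}\delta(q_u,P)\deg P
 \;\leq\;2\kappa\,|\{u<N\,|\,q_u\in S\}| . $$
So $q_u\in S$ for at least $3n$ indices $u<N$. At least $n$ of them
satisfy $n\leq u<N-n$.

For each $v\in[0,n]^r$ there is a path with
$$ q_u=u\gamma+v\quad\mbox{ for } n\leq u\leq N-n . $$
Indeed, let the first $n$ vectors $\varepsilon_u$ add up to $v$, let
the last $n$ add up to $(n,\ldots,n)-v$, and let the others be zero.
Hence there are at least $n(n+1)^r$ pairs $(u,v)$ with
$u\gamma+v\in S$. A given point of $S$ arises from at most $n+1$ pairs,
since the point and the first coordinate of $v$ determine $u$, and then
$v$. Therefore $|S|\geq n^r$.

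The sides of $\Omega$ are proportional to $n$. By Corollary
\ref{cosets}, each set $\Omega\cap T(\overline P)$ has at most
$C_0(\max_i\omega_i)^{g-1}=O(n^{g-1})$ elements. The lower bound on
$|\CP|$ follows. $\Box$

\begin{lemma}\label{chain}
Let $g<r$. There is $n_0$ such that, for all $n\geq n_0$ and all $Z$ as
in Lemma \ref{poles}, there exist words $w_1,\ldots,w_s$ and primes
$P_1,\ldots,P_s\in\CP$ which satisfy (\ref{triang}), with
$s\geq c_2n^{r-g+1}$.
\end{lemma}

{\it Proof}. Consider two kinds of moves on the data
$(\varepsilon_u,\eta_u)_{u<N}$ of a word. The first changes one
$\eta_u$. The second exchanges the $i$'th coordinates of
$\varepsilon_{u-1}$ and $\varepsilon_u$, for some $i$ and $u$, and so
changes only the point $q_u$ of the path. For each $i$, exactly $n$ of
the vectors $\varepsilon_u$ have $i$'th coordinate $1$. Hence any two
words are connected by moves.

A move alters just one factor $(f\eta_u)^{q_u}$. By (\ref{C1}), it
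changes the order of the word along at most $4\kappa$ primes of $Z$.

Choose a finite sequence $y_0,y_1,\ldots$ which contains every word
(repetitions are allowed) and in which consecutive terms differ by a
move. Call a pole of $y_k$ {\em new} if it is not a pole of any earlier
term. The word $y_0$ has at most $2\kappa N$ poles, and each later term
has at most $4\kappa$ new poles. Let $w_1,\ldots,w_s$ be the later terms
which have a new pole, in their order of appearance, and let $P_j$ be a
new pole of $w_j$. Then (\ref{triang}) holds, and
$$ s\;\geq\;\frac{|\CP|-2\kappa N}{4\kappa}
 \;\geq\;\frac{c_1n^{r-g+1}-12\kappa^2n}{4\kappa}. $$
Since $r-g+1\geq2$, the lemma follows. $\Box$

\begin{theorem}\label{growth}
$\GK K[U]\geq r+g(r-g+1)$.
\end{theorem}

{\it Proof}. The space $U^n$ contains monomials with $(n+1)^r$ distinct
exponents, and $R$ is a $G$-graded domain. So it is enough to find an
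integer $C$ such that, for all large $n$,
\begin{equation}\label{goal}
\dim\,(U^{Cn}\cap Ft^p)\geq c_3n^{g(r-g+1)}\quad\mbox{ for some } p\in G.
\end{equation}
Indeed, it then follows that $\dim U^{(C+1)n}\geq c_3n^{r+g(r-g+1)}$.

{\em The case $g=r$}. Use only the monomials (\ref{U}) with
$\varepsilon=0$. We see that $U^{gn}\cap Ft^{gn\gamma}$ contains a
nonzero multiple of the space $H_1\cdots H_g\,t^{gn\gamma}$, where
$$ H_i:=\prod_{u=(i-1)n}^{in-1}(K+Kh_i^{u\gamma}). $$
Multiplication by a nonconstant function cannot preserve a nonzero
finite dimensional subspace of $F$, so $\dim H_i\geq n+1$. The spaces
$H_i$ depend on different coordinates, so
$\dim H_1\cdots H_g\geq(n+1)^g$. This is (\ref{goal}).

{\em The case $g<r$}. Let $n\geq n_0$. For $l\geq0$, put
$\Omega_l:=\Omega+l\omega$. These boxes have disjoint projections to
each coordinate axis, so a coset of a proper coordinate subgroup meets
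at most one of them. By Corollary \ref{cosets},
\begin{equation}\label{boxes}
\mbox{each set $T(Z)$ meets at most $C_0$ of the boxes $\Omega_l$.}
\end{equation}

We construct integers $l_1<\cdots<l_g$ and a rooted tree. Each vertex
of level $i$ will be labelled by a subvariety of dimension $g-i$ and
degree at most $C_1^i\deg X$. Different vertices may have the same
label. The root has level $0$ and label $X$.

Suppose that level $i-1$ has been constructed, where $1\leq i\leq g$.
By (\ref{boxes}) and averaging, there is
$l_i\in[2C_0(i-1),\,2C_0i-1]$ such that, for at least half of the
vertices of level $i-1$, the label $Z$ satisfies
\begin{equation}\label{good}
T(Z)\cap\Omega_{l_i}=\emptyset .
\end{equation}
Let $W_i:=\{w^{l_i\omega}\,|\,w\in W\}$. For a vertex satisfying
(\ref{good}) we have $W_i\subset\CO_Z$. Apply Lemma \ref{chain} to
$Z+\theta(l_i\omega)$ and translate back. This gives
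$s\geq c_2n^{r-g+1}$ elements of $W_i$ and primes $P_1,\ldots,P_s$ of
$Z$ which satisfy (\ref{triang}), with $\deg P_j\leq C_1\deg Z$. We give
this vertex $s$ children, labelled by
$\overline P_1,\ldots,\overline P_s$. The other vertices of level $i-1$
get no children. In the end, the number of vertices of level $g$ is at
least $(c_2n^{r-g+1}/2)^g$.

For a vertex $z$, let $\nu(z)$ be the number of its descendants of
level $g$, where a vertex counts as its own descendant. We claim that,
{\em if $z$ has level $i$ and label $Z$, and $\nu(z)>0$, then}
\begin{equation}\label{claim}
W_{i+1}\cdots W_g\subset\CO_Z\quad\mbox{ and }\quad
\dim\,(W_{i+1}\cdots W_g)|_Z\geq\nu(z).
\end{equation}
Here the empty product is $K$.

To prove the inclusion, let $i<k\leq g$. Some descendant of $z$ of
level $k-1$ has children, so its label $Z'\subseteq Z$ satisfies
$T(Z')\cap\Omega_{l_k}=\emptyset$. By (\ref{TT}), the same holds for
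$Z$, and so $W_k\subset\CO_Z$.

The inequality is proved by descending induction on $i$. It is clear
for $i=g$. For $i<g$, apply Lemma \ref{count} to the spaces $W_{i+1}$
and $B=W_{i+2}\cdots W_g$. By induction, every child $z'$ of $z$ with
$\nu(z')>0$ corresponds to an index in $J$ and contributes at least
$\nu(z')$ to the sum. This proves (\ref{claim}).

At the root, (\ref{claim}) gives
$\dim W_1\cdots W_g\geq(c_2/2)^gn^{g(r-g+1)}$. Put $M:=2C_0g$. By
(\ref{WU}), $U^{MN}\supseteq(Wt^\omega)^M$. Number these $M$ factors
from $0$ to $M-1$, and take a fixed word in each factor other than
those with numbers $l_1,\ldots,l_g$. This shows that $U^{MN}$ contains
$y\,W_1\cdots W_g\,t^{M\omega}$ for some $y\in F^*$. So (\ref{goal})
holds with $C=6\kappa M$. $\Box$


\section{The Formula and the Failure of Monotonicity}

We return to an arbitrary field $K$ of characteristic zero, complete
the proof of Theorem \ref{main}, and draw the consequences.

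\medskip

{\it Proof of Theorem \ref{main}}. In view of Proposition \ref{upper},
we need one subspace $V$ such that $\GK K[bV]\geq r+g(r-g+1)$ for all
$b\neq0$. Let $\xi_i\in F$ be a nonconstant function of the $i$'th
coordinate of $E^g$, and let
$$ V:=\sum_{e\in[0,3]^r}(K+K\xi_1+\cdots+K\xi_g)\,t^e . $$
By Lemma \ref{lead}, we may assume that $b=ft^\beta$ is a monomial.
Put $h_i:=\xi_i^\beta$. Then $bV$ is spanned by the monomials
$f\eta\,t^{\beta+e}$ with $\eta\in\{1,h_1,\ldots,h_g\}$ and
$e\in[0,3]^r$.

Any four consecutive integers contain two consecutive ones which are
both positive or both negative. We may change the signs of some basis
vectors of $G$. This replaces the corresponding $a_i$ by $-a_i$, which
does not affect our hypotheses. After such a change, $\beta+[0,3]^r$
becomes a box containing $\gamma+\{0,1\}^r$ for some $\gamma$ with
positive coordinates. So $bV$ contains the space $U$ of (\ref{U}).

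The natural map $\overline K\otimes_KK(X)\ra\overline K(X)$ is
injective. Hence the numbers $\dim U^n$ do not change when $K$ is
replaced by $\overline K$, and Theorem \ref{growth} applies. $\Box$

\begin{corollary}\label{notmon}
Over every field of characteristic zero, there are finitely generated
division algebras $Q_1\subset Q_2\subset Q_3$ with
$$ \Tdeg Q_1=6,\qquad\Tdeg Q_2=7,\qquad\Tdeg Q_3=6 . $$
\end{corollary}

{\it Proof}. The elliptic curve $y^2+y=x^3-7x+6$ has rank $3$ over
$\mathbb{Q}$, see \cite{BGZ}. Its $j$-invariant $336^3/5077$ is not an
integer, so it has no complex multiplication. Apply Theorem \ref{main}
with $r=3$. $\Box$

\medskip

Monotonicity fails even up to a constant factor.

\begin{corollary}\label{quadratic}
Let $K$ be algebraically closed. For every $r\geq1$, there are finitely
generated division algebras $L\subseteq Q$ with $\Tdeg Q=2r$ and
$\Tdeg L>r+r^2/4$.
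\end{corollary}

{\it Proof}. For the same curve, $E(\overline{\mathbb{Q}})$ has
infinite rank \cite{FJ}. Take $Q=Q_r$ and $L=Q_g$ with
$g=\lceil r/2\rceil$. $\Box$

\medskip

An extension of finitely generated fields of the same transcendence
degree is finite. This also has no analogue for $\Tdeg$.

\begin{corollary}\label{infinite}
Let $r\geq2$. Then $\Tdeg Q_1=\Tdeg Q_r=2r$, but $Q_r$ is infinite
dimensional over $Q_1$ on both sides.
\end{corollary}

{\it Proof}. Elements of $K(E^r)$ which are linearly independent over
$K(E)$ remain so over $Q_1$, on either side. To see this, clear
denominators in a relation and compare the coefficients of each $t^p$.
$\Box$


\section{The Lower Transcendence Degree}\label{LD}

Finally, we compare $\Tdeg$ with Zhang's invariant \cite{Z2}. Let $Q$ be
a division algebra containing an element transcendental over $K$. Then
$\Ld Q$ is the supremum of the real numbers $e>0$ with the following
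property: there are a finite dimensional subspace $V\ni1$ and a
constant $c>0$ such that
\begin{equation}\label{vdi}
\dim VW\geq\dim W+c\,(\dim W)^{(e-1)/e}
\end{equation}
for all nonzero finite dimensional subspaces $W\subset Q$.

\begin{theorem}\label{lower}
$\Ld Q_g\leq r+g$. Consequently, $\Tdeg Q_g-\Ld Q_g\geq g(r-g)$.
\end{theorem}

{\it Proof}. Suppose that (\ref{vdi}) holds for $V$, $c$ and $e$. Choose
$b\neq0$, an integer $m\geq0$ and an ample effective divisor $D$ such
that
$$ bV\subseteq\bigoplus_{q\in[-m,m]^r}H^0(D)\,t^q . $$
Let
$$ W_n:=\bigoplus_{p\in[1,n]^r}t^pH^0(n\Theta). $$
By (\ref{RR}), $\dim W_n=n^{r+g}(\Theta^g)/g!$. For
$\varphi,\psi\in F$ we have
$\varphi t^q\cdot t^p\psi=t^{p+q}\varphi^{-p-q}\psi$. Therefore
$$ bVW_n\subseteq\bigoplus_{p\in[1-m,\,n+m]^r}t^pH^0(n\Theta+D_p), $$
where each $D_p$ is a translate of $D$. Using (\ref{RR}) again,
$$ \dim VW_n=\dim bVW_n\leq(n+2m)^r\,\frac{((n\Theta+D)^g)}{g!}
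 =\dim W_n+O(n^{r+g-1}). $$
Comparing this with (\ref{vdi}) gives $(r+g)(e-1)/e\leq r+g-1$, that
is, $e\leq r+g$. The second statement follows from Theorem
\ref{main}. $\Box$

\begin{corollary}\label{LdTdeg}
Over every field of characteristic zero, there is a finitely generated
division algebra $Q$ with $\Ld Q\leq3$ and $\Tdeg Q=4$.
\end{corollary}

{\it Proof}. Take $r=2$, $g=1$ and the curve from the proof of
Corollary \ref{notmon}. $\Box$


\end{document}
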